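# When does a definable ccc forcing add a Hechler real?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that every Suslin ccc forcing adding an unbounded real adds a Cohen real. We prove that a Suslin ccc forcing adding a dominating real adds a Hechler real, provided that incompatibility of triples is analytic, as it is when the forcing has Borel meets. Definability of the order alone does not suffice: we construct in ZFC a Borel σ-centered partial order that adds a dominating real and no Hechler real. We also show that every nontrivial intermediate model of a Hechler extension is a Cohen extension or contains a Hechler real, and we refute Palumbo's trichotomy conjecture.

## 1. Introduction

A ccc forcing on a set of reals is *Suslin ccc* if its set of conditions, its order and its incompatibility relation are analytic. Shelah [S1] proved that every such forcing that adds an unbounded real adds a Cohen real. Gitik and Shelah [GS] had earlier treated a σ-centered case. The next question in the classification of definable ccc forcings (see [S2, §4]) is whether Hechler forcing plays the same role for dominating reals.

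The general results known to me need two forcings. Truss [T] showed that a dominating real followed by a Cohen real yields a Hechler real. Palumbo [P2] obtained a Hechler real from a product of two forcings that add dominating reals. For a single forcing, particular cases are known. Golshani, Horowitz and Shelah [GHS] treat a family of creature forcings. Palumbo [P1] showed that Hechler forcing 𝔻 and tree Hechler forcing 𝔻_tree add generics for each other, although they are not equivalent. In particular, "contains a Hechler real" means the same for both.

**Theorem A.** *Let P be a Suslin ccc forcing such that*

(∗) *the set of triples of conditions with no common extension is analytic.*

*If y is a dominating real in a P-generic extension of V, then V[y] contains a Hechler real over V.*

Condition (∗) holds if a Borel function gives greatest lower bounds of compatible pairs. It also holds if pairwise compatible triples have common extensions. It covers the usual examples, such as Hechler, amoeba and localization forcing, and Mathias and Laver forcing for analytic filters. Since the Hechler real lies in V[y], the theorem applies to every complete subforcing of P, definable or not.

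The analyticity of incompatibility cannot be dropped, even when meets exist.

**Theorem B.** *There is a σ-centered partial order, with Borel domain and Borel order, that adds a dominating real and forces the following: for every dominating real y, every function in ω^ω is bounded by a function in V[y]. In particular, it adds no Hechler real.*

This forcing is equivalent to an analytic family of trees ordered by inclusion, with intersection as the meet.

Brendle and Löwe [BL] conjectured that every nontrivial intermediate model V[x] of a Hechler extension is a Cohen or Hechler extension. Palumbo refuted this and conjectured instead that V[x] is an extension by Cohen forcing, 𝔻 or 𝔻_tree [P1, §4.3]. It is known that V[x] always contains a Cohen real (see [GG, Fact 3.1]). We show that the original conjecture is right up to mutual embeddability, while no finite list works up to equivalence.

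**Theorem C.** *Let V[G] be an extension by 𝔻 or 𝔻_tree.*

1. *Every ZFC model V′ with V ⊊ V′ ⊆ V[G] is a Cohen extension of V or contains a Hechler real over V.*
2. *There are forcings 𝔻_k (k ≥ 1), each with a generic real in V[G], such that no 𝔻_k-extension of V is a 𝔻_l-extension for l ≠ k. Palumbo's conjecture is false.*

One case is not settled here: Suslin ccc forcings that fail (∗). The forcing of Theorem B is Suslin in the weaker sense of [S1, Definition 1.3(3)], but its incompatibility relation is not analytic.

**Sources of ideas.** Playing almost disjoint families against the ccc is in the spirit of [GS, S1]. The use of very long blocks in §3 was suggested by the rank of an analytic filter [DS]. The device in Lemma 1 occurs in Hjorth's argument against ill-founded iterations (see [R]). The topology in §4 makes nowhere dense sets closed, as in [TU]. Section 5 uses the "favoring" method of [BD, BL], and Lemma 11 is an analogue of the representation theorem of [P1].

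## 2. Preliminaries

Let S be the set of finite sets of positive integers. We identify sets of integers with their increasing enumerations and put max ∅ = 0. Write t ⊑ u if t is an initial segment of u. Write t⌢w for t ∪ w when w lies above max t. Unless stated otherwise, a *tree* is a nonempty subset of S closed under initial segments.

For f ∈ ω^ω, a set is *f-sparse* if b > f(a) whenever a < b belong to it. Let Sp_f be the tree of f-sparse members of S, and put

N(t,f) = {u ∈ S : t ⊑ u and {max t} ∪ (u∖t) is f-sparse}.

Let [t,f] consist of the infinite sets with the same property.

An infinite set in an extension of V is *sparse* if, for each f ∈ V, a tail of it is f-sparse. The enumeration of a sparse set is dominating. Conversely, if y is dominating, then any orbit of a ↦ y(a)+a+1 is sparse.

The *diagonal bound* of a family (f_t : t ∈ S) is the function f(a) = max{f_t(a) : max t ≤ a}. It satisfies f ≥ f_t on [max t, ∞).

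The conditions of 𝔻_tree are the subtrees of ω^{<ω} with a stem such that every node extending the stem has cofinitely many immediate successors.

**Lemma 1.** *Let 𝒦 be a coanalytic set of trees. Suppose that K ∈ 𝒦 whenever K ⊇ Sp_f for some f. Then 𝒦 has a well-founded member.*

*Proof.* For a nonempty tree R ⊆ ω^{<ω}, let R\* consist of ∅ and all w ∈ S for which some σ ∈ R of length |w|−1 satisfies σ(i) ≤ w(i+1) for all i < |σ|. The map R ↦ R\* is Borel. By König's lemma, R\* is well-founded if R is.

If R has a branch z, then R\* ⊇ Sp_f for f(a) = max_{i≤a} z(i). So the coanalytic set {R : R\* ∈ 𝒦} contains all ill-founded trees. The set of ill-founded trees is not coanalytic [K, 27.1]. Hence R\* ∈ 𝒦 for some well-founded R. ∎

## 3. Proof of Theorem A

Working below a condition, fix a name ḋ that is forced to be a sparse set in V[ẏ]. We shall cut ḋ into long blocks and read a Hechler real from the last entries of the blocks.

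### 3.1. Good pairs

Call (p,q) ∈ P² *good at t* if, for every f, some r ≤ p,q forces ḋ ∈ [t,f]. On its face this property is Π¹₂. We show that it is coanalytic relative to P².

**Lemma 2.**

(a) *For every p, the pair (p,p) is good at arbitrarily long t.*

(b) *The set Bad_t of pairs in P² that are not good at t is analytic.*

*Proof.* (a) Suppose that f_t witnesses failure at t for all t of length at least n. Let f be the diagonal bound. Some r ≤ p forces ḋ ∈ [t,f] for some such t. Since [t,f] ⊆ [t,f_t], this is a contradiction.

(b) For each u ∈ S, fix a countable antichain A_u that is maximal among the conditions forcing u ⊑ ḋ. A condition r forces ḋ ∈ [t,f] exactly when the following holds:

Φ(r,f): r is incompatible with every member of A_u whenever |u| ≥ |t| and u ∉ N(t,f).

So C = {(p,q,f) : ∃r ≤ p,q Φ(r,f)} is analytic. Assign continuously to each (p,q,f) a tree on ω that is well-founded exactly when (p,q,f) ∉ C. Let ρ(p,q,f) be its rank, or ∞ if it is ill-founded. It suffices to find α < ω₁ such that

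∀p,q ∈ P ∀f [ (p,q,f) ∉ C → ∃g ρ(p,q,g) < α ].  (1)

Indeed, Bad_t is then the analytic set {(p,q) ∈ P² : ∃g ρ(p,q,g) < α}.

For fixed α, statement (1) is Π¹₂. We may therefore look for α in a ccc extension in which 𝔟 > ω₁. There the reinterpreted P is still ccc [JS]. The analytic definitions of incompatibility for pairs and triples remain correct, by Shoenfield absoluteness.

Fix g. The property Φ(·,g) is preserved by strengthening. Let {r_i} be a countable antichain that is maximal among the conditions with this property. For p,q ∈ P, we have (p,q,g) ∉ C if and only if no triple (p,q,r_i) has a common extension. By (∗), the set of these pairs (p,q) is analytic. By the boundedness theorem [K, 31.2], ρ(·,·,g) has a countable bound on it.

If (1) fails for every α, choose for each ξ < ω₁ conditions p_ξ, q_ξ and a function f_ξ such that (p_ξ,q_ξ,f_ξ) ∉ C and ρ(p_ξ,q_ξ,g) ≥ ξ for all g. Since 𝔟 > ω₁, a single g bounds uncountably many f_ξ everywhere. For these ξ we have (p_ξ,q_ξ,g) ∉ C. This contradicts the previous paragraph. ∎

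**Lemma 3.** *There is a Borel map (p,q) ↦ U(p,q) ⊆ S with the following properties for p,q,r ∈ P, where U(p) means U(p,p).*

- (U1) *If t ∈ U(p,q), then (p,q) is good at t.*
- (U2) *If r ≤ p,q, then U(r) ⊆ U(p,q). Also U(p,q) ⊆ U(p) ∩ U(q).*
- (U3) *U(p) has arbitrarily long members.*

*Proof.* For each n, the analytic sets {p : (p,p) ∈ Bad_t} with |t| ≥ n have empty intersection. By Novikov's separation theorem [K, 28.5], they have Borel supersets B_{n,t} with empty intersection. Then

X_t = {(p,p) : p ∈ P and p ∉ B_{n,t} for some n ≤ |t|}

is analytic and disjoint from Bad_t. Every (p,p) lies in X_t for arbitrarily long t.

Write (p,q) ≼ (p′,q′) if each of p′, q′ is above p or above q. This is an analytic preorder on P², and Bad_t is downward closed. By Lusin separation, choose a Borel set Y_t⁰ ⊇ X_t disjoint from Bad_t. Given Y_t^i, choose a Borel set Y_t^{i+1} that is disjoint from Bad_t and contains the upward closure of Y_t^i ∩ P². Put t ∈ U(p,q) if (p,q) ∈ ⋃_i Y_t^i. ∎

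### 3.2. A uniform bound

For a tree K and t ∈ S, let E(t,K) be the set of (p,q) ∈ P² such that t ∈ U(p) ∩ U(q) but t⌢w ∉ U(p,q) for all w ∈ K.

**Lemma 4.** *There is a well-founded tree K, closed under subsets, with these two properties.*

- (K1) *If p,q ∈ P, t ∈ U(p,q) and j ∈ ω, then t⌢w ∈ U(p,q) for some nonempty w ∈ K with min w > j.*
- (K2) *There are no t and continuous h: 2^ω → ω^ω such that (h(x),h(x′)) ∈ E(t,K) for comeager many (x,x′).*

*Proof.* Both properties are coanalytic in K. For (K2), this uses the fact that the quantifier "for comeager many" preserves analyticity [K, 29.22]. We check that both hold when K ⊇ Sp_f.

Observe first that if r forces ḋ ∈ [t,g], then U(r) contains a member of N(t,g)∖{t}. This follows from (U3) and (U1).

For (K1), take r ≤ p,q forcing ḋ ∈ [t,max(f,j)], and apply the observation and (U2).

Suppose t and h violate (K2). By Mycielski's theorem [K, 19.1], there is an uncountable X ⊆ 2^ω with (h(x),h(x′)) ∈ E(t,K) for all distinct x,x′ ∈ X. For x ∈ X, choose r_x ≤ h(x) forcing ḋ ∈ [t,f]. By the ccc, some r extends r_x and r_{x′} for distinct x,x′. The observation gives w ∈ Sp_f with t⌢w ∈ U(r) ⊆ U(h(x),h(x′)), a contradiction.

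Lemma 1 now gives a well-founded K satisfying (K1) and (K2). Both properties persist when K grows. A tree is well-founded exactly when it is compact as a subset of 𝒫(ω). The closure of K under subsets is a continuous image of K × 𝒫(ω), so it is still well-founded. ∎

### 3.3. Blocks

Let L = {v ∪ w : v,w ∈ K}. This tree is also compact, hence well-founded.

Cut any set of positive integers into *blocks* by repeatedly removing the shortest initial segment that is not in L. An infinite set splits into infinitely many blocks. A finite set t splits into finitely many blocks and a remainder in L. Let π(t) be the sequence of last entries of the blocks, and define π in the same way for infinite sets.

Call t *early* if its remainder lies in K. If t is early and w ∈ K, then π(t⌢w) = π(t). Put

Val(p,q,t) = {m : some early u ⊒ t in U(p,q) has π(u) = π(t)⌢m},

and write Val(p,t) for Val(p,p,t).

**Lemma 5.**

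(a) *If t ∈ U(p,q), then Val(p,q,t) is infinite.*

(b) *There is a partition of ω into finite intervals I₀ < I₁ < ⋯ such that, for every p and every early t ∈ U(p), the set Val(p,t) meets all but finitely many I_k.*

*Proof.* (a) Given j, use (K1) repeatedly to extend t inside U(p,q) by nonempty members of K above j. Since L is well-founded, some step completes a new block. At the first such step, what follows the completed block is a subset of a member of K. So the resulting node is early and has exactly one new block. The last entry of that block exceeds j.

(b) We use the following standard fact [BJ, 2.2.4]. For each meager M ⊆ 𝒫(ω), there are an interval partition and a set z such that no member of M agrees with z on infinitely many of the intervals.

For early t, let

𝒜_t = {A ⊆ ω : for some p ∈ P, t ∈ U(p) and Val(p,t)∖A is finite}.

This family is analytic and closed under supersets and finite changes. By the topological zero–one law, it is meager or comeager.

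Suppose it is comeager. Apply the standard fact to its complement. By closure under supersets, every union of infinitely many of the resulting intervals is in 𝒜_t. So 𝒜_t contains a continuously indexed almost disjoint family (A_x : x ∈ 2^ω).

By Jankov–von Neumann uniformization [K, 18.1], there is a Baire measurable choice of witnesses h(x) ∈ P for A_x ∈ 𝒜_t. After passing to a Cantor subset and reindexing, h is continuous. By (K2), there are x ≠ x′ and w ∈ K with t⌢w ∈ U(h(x),h(x′)). Since t is early, (U2) gives

Val(h(x),h(x′),t⌢w) ⊆ Val(h(x),t) ∩ Val(h(x′),t).

The left side is infinite by (a). The right side is finite because A_x ∩ A_{x′} is finite. This is a contradiction.

Thus the union of the 𝒜_t over early t is meager. Apply the standard fact to this union to get (I_k) and z. If a member of the union missed infinitely many I_k, then a superset of it would agree with z on those intervals, which is impossible. Since Val(p,t) ∈ 𝒜_t, we are done. ∎

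### 3.4. The Hechler real

Let ι(m) = k for m ∈ I_k, and let ẋ name ι∘π(ḋ). We show that ẋ is forced to be 𝔻_tree-generic, using two facts.

**(i)** *For each H: ω^{<ω} → ω in V, it is forced that ẋ(n) > H(ẋ↾n) for all large n.*

Choose f with ι(f(a)) > H(ι∘u) for all u ∈ S with max u ≤ a. Then use that π(ḋ) is sparse.

**(ii)** *For each p there is T ∈ 𝔻_tree such that, for every σ ∈ T, some extension of p forces σ ⊆ ẋ.*

Let Σ = {ι∘π(t) : t ∈ U(p) is early}. By (U3) and Lemma 5(a), Σ is nonempty. By Lemma 5(b), each member of Σ has cofinitely many immediate successors in Σ. By (U1), each member of Σ is forced to be an initial segment of ẋ by some extension of p. This proves (ii).

Now let D ⊆ 𝔻_tree be dense. For each σ that is the stem of a member of D, choose such a member T^σ. Every node has finitely many initial segments. So there is a single H such that τ⌢i ∈ T^σ whenever σ ⊆ τ ∈ T^σ and i > H(τ).

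By (i), any condition has an extension p forcing ẋ(n) > H(ẋ↾n) for all n ≥ n₀, for some n₀. Take T from (ii) for this p. Extend T to a member of D whose stem σ has length at least n₀. Some q ≤ p forces σ ⊆ ẋ, and then q forces that ẋ is a branch of T^σ.

Hence the ground-model conditions having ẋ as a branch form a generic filter. Since ẋ is forced to lie in V[ḋ] ⊆ V[ẏ], Theorem A follows. ∎

## 4. Proof of Theorem B

We put a topology on S and force with its nonempty open sets. The generic set d will have two properties. Every new function is bounded in terms of d (Lemma 8), and d is bounded in terms of any dominating real (Lemma 9). We then pass to a complete subforcing with a Borel presentation.

### 4.1. The topology

Define operators □_α on 𝒫(S) for α < ω₁, with duals ◇_α X = S∖□_α(S∖X). Superscripts denote iteration.

- □₀X = {t : t⌢a ∈ X for all but finitely many a}.
- □_{α+1}X = ⋂_{n≥1} ⋃_{m≥0} ⋂_{k≥0} □_α^n ◇_α^m □_α^k X.
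- □_λ X = ⋃_{β<λ} ⋂_{β≤α<λ} □_α X for limit λ.

Informally, the successor clause says that after waiting n steps one can steer for m steps and then remain in X.

**Lemma 6.** *Let α < ω₁.*

(a) *The operator □_α is Borel and preserves ∅, S and finite intersections. Hence it is monotone, □_α X ⊆ ◇_α X, and □_α X ∩ ◇_α Y ⊆ ◇_α(X ∩ Y).*

(b) *⋂_{n≥1} □_α^n X ⊆ □_{α+1}X. If X ⊆ □_α X, then □_α X ⊆ □_β X for all β ≥ α.*

(c) *t ∈ □_α^n(N(t,f)∖{t}) for all t, f and n ≥ 1.*

(d) *For each t there is a well-founded tree K with t ∈ □_α K.*

*Proof.* (a) Use induction. Only intersections at successor steps need an argument. Drop the subscript α, and let t ∈ □_{α+1}X ∩ □_{α+1}Y. Given n, choose m for X and n. Then choose m′ for Y and n+m. For every k,

t ∈ □^n ◇^m □^{m′+k}X ∩ □^{n+m} ◇^{m′} □^k Y ⊆ □^n ◇^{m+m′} □^k (X ∩ Y).

The reverse inclusion follows from monotonicity.

(b) For the first statement take m = 0. The second follows by induction on β.

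(c) The set X = N(t,f)∖{t} satisfies X ∪ {t} ⊆ □₀X. Apply (b).

(d) We use the following *grafting* fact. If K and K_u (u ∈ K) are well-founded trees, then so is

K ∪ ⋃_{u∈K} {v ∈ K_u : v ⊒ u}.

This holds because an infinite set has only finitely many initial segments in K.

If (d) holds for α, then grafting gives, for each t and n ≥ 1, a well-founded K with t ∈ □_α^n K. Now fix t. Countably many well-founded trees K_i can be combined into the well-founded tree

K′ = {u : u ⊑ t} ∪ ⋃_i (K_i ∩ N(t,i)),

where i also denotes a constant function. By (c), t ∈ □_α^n K_i implies t ∈ □_α^n K′. This gives the limit step and, with (b), the successor step. ∎

Call O ⊆ S *α-open* if O ⊆ □_α O, and *open* if it is α-open for some α < ω₁. An α-open set is β-open for all β ≥ α. Since S is countable, the open sets form a topology. A set is *α-closed* if its complement is α-open.

The sets N(t,f) are open, including the cones N(t,0). Trees are 0-closed. By Lemma 6(c), each point of an open set has proper extensions in that set with arbitrarily large next entry. In particular, no well-founded tree contains a nonempty open set.

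**Lemma 7.** *Let C be β-closed.*

(a) *For α ≥ β we have □_{α+1}C = ⋂_{n≥1} □_α^n C. The sets □_α C (α ≥ β) form a decreasing sequence of subsets of C whose eventual value is int C.*

(b) *If int C = ∅, then ◇_α C = ∅ for all large α.*

(c) *If Z ∩ □_β²C ⊆ □_β Z, then Z ∩ int C is open.*

*Proof.* (a) For α ≥ β we have □_α C ⊆ ◇_α C ⊆ C. Thus ◇_α^m □_α^k C ⊆ C, which with Lemma 6(b) gives the formula. So the sequence decreases, and it takes intersections at limits.

Let O be its eventual value. For large α we have O = □_{α+1}C ⊆ □_α²C = □_α O, so O is open. Every open subset of C lies in □_α C for large α. Hence O = int C.

(b) For all large α we have □_α C = ∅. Taking m = 1 in

◇_{α+1}C = ⋃_{n≥1} ⋂_m ⋃_k ◇_α^n □_α^m ◇_α^k C

shows that ◇_{α+1}C = ∅ for these α. Limit stages follow by induction.

(c) We show that Z ∩ □_α²C ⊆ □_α Z for all α ≥ β. Suppose it holds for α. For n ≥ 1,

Z ∩ □_α^{n+2}C ⊆ □_α(Z ∩ □_α^{n+1}C).

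By induction on n, it follows that Z ∩ □_α^{n+1}C ⊆ □_α^n Z for all n ≥ 1. By (a) and Lemma 6(b), Z ∩ □_{α+1}C ⊆ □_{α+1}Z, which gives the successor step. At a limit λ, use □_λ C ⊆ □_α²C for β ≤ α < λ.

For large α we now have Z ∩ int C ⊆ □_α Z ∩ □_α(int C) = □_α(Z ∩ int C). ∎

Let Q be the set of nonempty open sets, ordered by inclusion. The cones in a generic filter determine an infinite set d. If t ∈ O ∈ Q, then O ∩ N(t,f) forces ḋ ∈ [t,f]. So d is sparse.

### 4.2. Deciding names

**Lemma 8.** *Let O ∈ Q, and let 𝒜_n (n ∈ ω) be maximal antichains of Q. There are O′ ⊆ O in Q and well-founded trees K_n with the following property. Each u ∈ O′∖K_n lies in a member of 𝒜_n that also contains some t ⊑ u with t ∈ K_n.*

*Consequently, O′ forces that the member of 𝒜_n in the generic filter contains an initial segment of ḋ that belongs to K_n.*

*Proof.* Each 𝒜_n is countable, and D_n = ⋃𝒜_n is dense and open. By Lemma 7(b), choose α such that □_α D_n = S for all n, and such that O and all members of all 𝒜_n are α-open. For each t choose a well-founded tree K^t with t ∈ □_α K^t.

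Let O₀ consist of one point of O. Put u in O_{n+1} if, for some t ∈ O_n,

- u properly extends t and lies in K^t ∩ O ∩ D_n, and
- for each i < n, u lies in the same member of 𝒜_i as t.

Then O_n ⊆ □_α O_{n+1}, so O′ = ⋃_n O_n is open. Let K_n be the downward closure of O₀ ∪ ⋯ ∪ O_{n+1}. It is well-founded, by grafting. Each u ∈ O′∖K_n has an initial segment in O_{n+1} that lies in the same member of 𝒜_n as u.

For the last assertion, any condition below O′ contains some u ∉ K_n. Intersect that condition with the cone above u and with the member of 𝒜_n containing u. ∎

### 4.3. Every dominating real bounds the generic

**Lemma 9.** *Suppose Q forces that Ẏ is sparse. Then Q forces that, for some well-founded tree W ∈ V, we have Ẏ ∩ (ḋ(n),ḋ(n+1)) ∈ W for all large n.*

*Proof.* Write ‖φ‖ for the largest open set forcing φ. Fix O ∈ Q.

*Step 1: choosing a point.* There is s ∈ O such that

s ∈ ‖Ẏ ∩ (max s, ∞) is f-sparse‖ for every f.  (2)

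Otherwise choose a counterexample f_s for each s ∈ O, and let f be the diagonal bound. Some O′ ⊆ O forces that Ẏ ∩ (m,∞) is f-sparse, for some m. Any s ∈ O′ with max s ≥ m gives a contradiction.

*Step 2: choosing a level.* A *finite statement* is one of the form Ẏ ∩ [0,n] ∈ ℱ, where ℱ ⊆ 𝒫([0,n]). There are countably many. By Lemma 7(b), choose β such that, for every finite statement φ, the set ‖φ‖ is β-open and □_β(‖φ‖ ∪ ‖¬φ‖) = S. Then

u ∉ ‖φ‖ implies u ∈ ◇_β‖¬φ‖.  (3)

Indeed, suppose u ∉ ◇_β‖¬φ‖. Then u ∈ □_β‖φ‖ and u ∉ ‖¬φ‖. So ‖φ‖ ∪ {u} is open and disjoint from ‖¬φ‖, and it therefore forces φ.

*Step 3: tame nodes.* For t ⊑ u and a tree W, let φ(t,u,W) be the finite statement

"Ẏ ∩ (a,b) ∈ W for all consecutive a < b in {max t} ∪ (u∖t)."

Put Z(t,W) = {u ⊒ t : u ∈ ‖φ(t,u,W)‖}. This set is a monotone Borel function of W.

Call t *tame* if t ∈ □_β Z(t,W_t) for some well-founded tree W_t. If t is not tame, then Lemma 1 and monotonicity give f_t with t ∉ □_β Z(t,Sp_{f_t}). Let f be the diagonal bound of these functions.

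Let B be the union of the sets ‖ψ‖, over all finite statements ψ which imply that Ẏ ∩ (max s, ∞) is not f-sparse. Then C = S∖B is β-closed, and s ∈ int C by (2).

If t ⊒ s is not tame, then

t ∈ ◇_β{u ⊒ t : u ∉ ‖φ(t,u,Sp_{f_t})‖}.

By (3), t ∈ ◇_β²B. Therefore every t ⊒ s in □_β²C is tame.

*Step 4: a single tree.* Let W consist of ∅ and all nonempty w such that w ∈ W_t for some tame t with max t < min w. This is a well-founded tree, because only finitely many t are relevant for each value of min w. For tame t we have Z(t,W_t) ⊆ Z(t,W).

Put Z = Z(s,W), and note that s ∈ Z. Suppose t ∈ Z ∩ □_β²C. Then t is tame, so t ∈ □_β Z(t,W). Also t ∈ □_β‖φ(s,t,W)‖, because ‖φ(s,t,W)‖ is β-open and contains t. Since

Z(t,W) ∩ ‖φ(s,t,W)‖ ⊆ Z,

we get t ∈ □_β Z.

By Lemma 7(c), O′ = O ∩ Z ∩ int C is open, and it contains s. Fix n ≥ |s|. Any condition below O′ contains some u of length greater than n+1. Its intersection with ‖φ(s,u,W)‖ and the cone above u is a condition forcing Ẏ ∩ (ḋ(n),ḋ(n+1)) ∈ W. So O′ forces this for all n ≥ |s|. ∎

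We can now prove the bounding property for Q. Let H be Q-generic, let y ∈ V[H] be dominating, and choose a sparse Y ∈ V[y]. Take W from Lemma 9. In V[y] define

h(a) = the least b such that Y ∩ (a,b) ∉ W.

This is defined because W remains well-founded. For all large n we have d(n+1) < h(d(n)). Iterating an increasing majorant of h from a large starting value gives e ∈ V[y] with d ≤ e everywhere.

Let z ∈ ω^ω ∩ V[H]. Choose maximal antichains 𝒜_n deciding z(n). By Lemma 8 and genericity, we may take the corresponding condition O′ in H. By König's lemma, only finitely many t ∈ K_n are bounded pointwise by e. The members of 𝒜_n containing these nodes give finitely many candidates for z(n), and one of them is correct. Taking the largest candidate for each n gives a bound for z in V[y].

### 4.4. A Borel subforcing

Let P₀ be the set of trees with nonempty interior, ordered by inclusion. For each t, the trees T with t ∈ int T are closed under finite intersections. So P₀ is σ-centered.

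The map T ↦ int T preserves order and incompatibility. We check that it is a complete embedding of P₀ into Q. Suppose {T_n} is a maximal antichain of P₀ and O ∈ Q is disjoint from every int T_n. Apply Lemma 8 with 𝒜_n consisting of the nonempty members of {int T_n, S∖T_n}. Let T ∈ P₀ be the downward closure of O′.

We claim that T ∩ T_n ⊆ K_n. Let v ∈ T_n with v ⊑ u ∈ O′. If u ∈ K_n, then v ∈ K_n. Otherwise u has an initial segment t ∈ K_n∖T_n. Then v ⊑ t, and again v ∈ K_n. So T ∩ T_n has empty interior for every n, contradicting maximality.

The set d belongs to the P₀-extension, since t ⊑ d exactly when the tree of nodes comparable with t is in the generic filter. Thus P₀ adds a dominating real and inherits the bounding property from Q.

A Hechler extension contains a dominating real y and a Cohen real over V[y] [P1, proof of Proposition 5]. That Cohen real is unbounded over V[y]. So P₀ adds no Hechler real.

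It remains to find a Borel presentation. By a *model* we mean a countable ω-model, possibly ill-founded, of a fixed finite fragment of ZFC sufficient for §4.1.

**Lemma 10.** *If M is a model, T ∈ M is a tree, and M satisfies "t ∈ int T", then t ∈ int T.*

*Proof.* For standard α < ω₁^M, the model M computes □_α correctly on its own subsets of S. This settles the case where ω₁^M is well-founded.

Otherwise let λ be the well-founded part of ω₁^M. It is a countable limit ordinal. For α < ω₁^M let X_α be □_α T as computed in M, and put X = ⋂_{α<λ} X_α. Then t ∈ X ⊆ T. We show that X is λ-open.

Fix u ∈ X. We claim that, for all sufficiently large α < λ,

u ∈ □_α X_β for every β < λ.  (4)

Suppose not. Working in M, put γ₀ = 0, and let γ_{i+1} be the least β such that u ∉ □_α X_β for some α with γ_i < α < β. All γ_i exist and are standard. Since M is an ω-model, their supremum γ in M is also standard. Now u ∉ □_α X_γ for cofinally many α < γ, so u ∉ □_γ X_γ. But u ∈ X_{γ+1} ⊆ □_γ X_γ by Lemma 7(a). This proves the claim.

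Fix α satisfying (4). The standard cut is not definable in M, so u ∈ □_α X_β for some nonstandard β. Since X_β ⊆ X, we get u ∈ □_α X. This holds for all large α < λ, so u ∈ □_λ X. ∎

Let P₁ be the set of pairs (T,M), where M codes a model that contains the tree T and satisfies "int T ≠ ∅". This is a Borel set. Put (T,M) < (T′,M′) if T ⊊ T′. This is a Borel partial order.

By Lemma 10 and reflection, the map (T,M) ↦ T sends P₁ onto P₀. In particular, P₀ is analytic. Since P₀ has no minimal elements, this map is a dense embedding and P₁ is σ-centered. This proves Theorem B. ∎

Incompatibility in P₁ is not analytic. If it were, intersecting trees would give (∗), contradicting Theorem A.

## 5. Proof of Theorem C

For k ≥ 1, let 𝔻_k consist of the pairs (t,f) with t ∈ S, |t| ≥ k and f ∈ ω^ω. Put

N_k(t,f) = {u ⊒ t : u(n) > f(u(n−k)) whenever |t| ≤ n < |u|},

and define [t,f]_k in the same way for infinite sets. Let (u,g) ≤ (t,f) if u ∈ N_k(t,f) and g ≥ f.

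This forcing is Suslin, σ-centered and satisfies (∗). It adds a set d, and the generic filter consists of the pairs (t,f) with d ∈ [t,f]_k. The tree S is isomorphic to ω^{<ω}, and the trees generated by the sets N(t,f) are dense among the Hechler trees on S. So 𝔻₁ is equivalent to 𝔻_tree.

### 5.1. The dichotomy

The theory of a 𝔻-extension, with ground-model parameters, does not depend on the generic. Also, 𝔻₁ adds a 𝔻-generic. So it suffices to prove part 1 for 𝔻₁.

Regard G as generic for the completion of 𝔻₁. Write V′ = V[G ∩ 𝔸] for a complete subalgebra 𝔸, and let pr(b) be the least element of 𝔸 above b. Put

c_t = ⋀_f pr(t,f).

By the ccc, countably many f suffice in each of these meets. Let h ∈ V eventually dominate all of them. Then c_t = ⋀_{j∈ω} pr(t,max(h,j)).

*Case 1: c_t ∈ G for infinitely many t ⊑ d.* Every b ∈ G ∩ 𝔸 lies above a condition (t,f) for every sufficiently long t ⊑ d. Hence b lies above some c_t ∈ G. Some a ∈ G ∩ 𝔸 forces this statement about the generic filter on 𝔸. The nonzero c_t are therefore dense below a. So V′ is a nontrivial extension by a countable forcing, that is, a Cohen extension.

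*Case 2: c_t ∉ G for all long t ⊑ d.* In V′, let j(t) be the least j with pr(t,max(h,j)) ∉ G, or 0 if there is none. For long t ⊑ d we have d ∈ [t,h] but d ∉ [t,max(h,j(t))]. Thus d(|t|) ≤ j(t). Taking maxima over finitely many t at each step, we obtain a bound for d in V′. So V′ contains a dominating real. By Theorem A, it contains a Hechler real.

### 5.2. Infinitely many subforcings

A Hechler extension contains a dominating real h and a Cohen real over V[h]. So it contains a branch d of N_k(t₀,h) that is Cohen generic over V[h], where t₀ is any fixed stem. We check that d is 𝔻_k-generic over V.

A maximal antichain {(t_i,f_i)} of V remains maximal in V[h], by Π¹₁ absoluteness. Given u ∈ N_k(t₀,h), the condition (u,h) is compatible with some (t_i,f_i). Choose u′ ∈ N_k(u,h) ∩ N_k(t_i,f_i) so long that h ≥ f_i from the k-th last entry of u′ onward. Every branch of N_k(t₀,h) through u′ lies in [t_i,f_i]_k. Genericity follows.

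**Lemma 11.** *Let d be 𝔻_k-generic, and let z ∈ V[d] be dominating. There is a strictly increasing g ∈ V such that, for every large a, some n satisfies*

a ≤ g(d(n)) and d(n+k) ≤ g(z(a)).

*Proof.* Say that t *favors* (a,b) if no condition with stem t forces ż(a) ≠ b. Call u *bad* if there are t_i ⊒ u, of length at most |u|+k, favoring pairs (a_i,b_i), such that the a_i are strictly increasing and either t_i = u for all i or min(t_i∖u) → ∞.

Fix such sequences for each bad u. Choose F ∈ V such that, for each of these sequences, F(a_i) ≥ b_i for all large i. Take (s,f) in the generic filter forcing ż(a) > F(a) for all a beyond some fixed bound. No u ∈ N_k(s,f) is bad, since otherwise (t_i,f) ≤ (s,f) for all large i.

Fix u ∈ N_k(s,f), and consider its extensions in N_k(s,f) of length |u|+k. Only finitely many a occur in pairs (a,b) favored by these extensions. Otherwise, passing to a subsequence would produce a bad node in N_k(s,f). Choose g₀ ∈ V such that these a are always at most g₀(max u).

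If t does not favor (a,b), choose f_{t,a,b} witnessing this. Let h ∈ V eventually dominate all these functions. Choose a strictly increasing g₁ ∈ V such that max(h,g₁(m)) ≥ f_{t,a,b} everywhere whenever max t, a, b ≤ m. It follows that t ⊑ d favors (a,z(a)) whenever

d ∈ [t,h]_k and d(|t|) > g₁(max{max t, a, z(a)}).

Let a be large, put b = z(a) ≥ a, and let m be least with d(m) > b. Let ℓ ≥ m be least with d(ℓ) > g₁(max{d(ℓ−1),b}). Since d(m+k) > g₁^k(d(m)), we have ℓ ≤ m+k. By minimality, d(ℓ−1) ≤ g₁^k(b).

The node d↾ℓ favors (a,b). For n = ℓ−k−1 we therefore have a ≤ g₀(d(n)) and d(n+k) ≤ g₁^k(b). Any strictly increasing g above g₀ and g₁^k works. ∎

Let V′ be an extension of V containing a dominating real. Call a pair (j,l) of positive integers *attainable* if, for every dominating z ∈ V′, there are g ∈ V and a dominating w ∈ V′ with

w^l ≤\* (g∘z)^j.

Here powers denote composition, and ≤\* is eventual domination. Let e(V′) be the supremum of l/j over all attainable pairs.

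**Lemma 12.** *If d is 𝔻_k-generic, then e(V[d]) = 1 + 1/k.*

*Proof.* Let m(a) be least with a ≤ d(m(a)), and put y(a) = d(m(a)+k). Then y is nondecreasing and dominating, and y^l(a) = d(m(a)+lk).

*Lower bound.* Given a dominating z, take g_z from Lemma 11. Put g = g_z² + 1, and let ν(a) be the least n with a ≤ g_z(d(n)). For large a, Lemma 11 gives g(z(a)) > g_z(d(ν(a)+k)). Thus

ν(g(z(a))) ≥ ν(a)+k+1.

For large a we also have a > d(m(a)−1) > g_z(d(m(a)−1−k)), so ν(a) ≥ m(a)−k. Since b > d(ν(b)−1) for large b, it follows that

(g∘z)^j(a) > d(m(a)+(j−1)(k+1)).

Taking w = y shows that (j,l) is attainable whenever lk ≤ (j−1)(k+1).

*Upper bound.* Suppose w is dominating and w^l ≤\* (g∘y)^j. Enlarge g so that it is strictly increasing and satisfies Lemma 11 for w. By genericity, there are arbitrarily large m such that

d(n+1) > g²(d(n)) for m−1 ≤ n ≤ m+lk+j(k+1).

Fix a large such m. For n in this range, a ≤ d(n) implies g(y(a)) ≤ d(n+k+1). Hence (g∘y)^j(d(m)) ≤ d(m+j(k+1)).

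For n ≥ m in this range and large a, the inequality g(a) ≥ d(n) implies g(w(a)) ≥ d(n+k). Indeed, the index n′ given by Lemma 11 satisfies d(n) ≤ g²(d(n′)), so n′ ≥ n. Iterating gives

d(m+lk) ≤ g(w^l(d(m))) ≤ g(d(m+j(k+1))) < d(m+j(k+1)+1).

So every attainable pair satisfies lk ≤ j(k+1). ∎

Thus the 𝔻_k-extensions are pairwise different. Cohen extensions contain no dominating real, 𝔻_tree-extensions have e = 2, and all 𝔻-extensions share one value of e. So for all but at most one k ≥ 2, a 𝔻_k-generic real is a counterexample to Palumbo's conjecture. This proves Theorem C. ∎
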